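# Removing hazards from circuits by angelic choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Boolean circuit has a $k$-bit hazard if its output is undefined on an input with at most $k$ undefined bits, although all completions of that input give the same output. The general method of Ikenmeyer et al. for removing such hazards multiplies the size of an $n$-input circuit by $(en/k)^{O(k)}$. We show that a factor $O(\log n)$ suffices for every fixed $k$, and a factor $(2+(\log n)/k)^{O(k)}$ for all $k$. Hence hazard removal is fixed-parameter tractable, and hazards on $O(\log n)$ bits can be removed at polynomial cost. This range is optimal under the non-uniform Exponential Time Hypothesis. The factor $\log n$ is optimal for constructions that use the dual-rail form of the circuit as a monotone black box. Our construction recovers each input bit by two partially correct subcircuits, one of which must be defined, and resolves the choice between them globally, as in Berger and Tsuiki's interpretation of McCarthy's amb.

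## 1 Introduction

An input of a circuit may be in transition between $0$ and $1$, or it may be metastable. Such a signal is modelled by a third value $\bot$, and gates are evaluated in Kleene's three-valued logic [8, 9]. The output should then be defined whenever the undefined bits cannot influence it. A failure of this property is called a *hazard*. The removal of hazards has been studied at least since Huffman [10].

Ikenmeyer, Komarath, Lenzen, Lysikov, Mokhov and Sreenivasaiah [11] proved that removing all hazards can raise the size of a circuit from polynomial to $2^{n^{\Omega(1)}}$. They also showed that the hazards on inputs with at most $k$ undefined bits can be removed by multiplying the size by $(en/k)^{2k}$ and adding $(en/k)^{O(k)}$ gates. These results leave open whether the exponent of $n$ has to grow with $k$. To our knowledge, no general construction with polynomial overhead was known for any unbounded $k$. We settle this question by replacing $n$ with $\log n$ in the overhead.

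Consider first an input with exactly one undefined bit. We would like to run the given circuit on its two completions. Since the position of the undefined bit is unknown, the obvious method tries all $n$ positions. However, the completions can be named without mentioning a position: one has even parity and the other odd. There are two ways to obtain bit $i$ of the even completion,

$$\mathrm{read}_i = x_i \qquad\text{and}\qquad \mathrm{calc}_i=\bigoplus_{i'\ne i}x_{i'} .$$

The first is defined if $x_i\neq\bot$, and the second if $x_i=\bot$. Each is correct whenever it is defined.

This is the situation analysed by Berger and Tsuiki [4]. They write $B|_A$ for the specification of a program that terminates if $A$ holds and satisfies $B$ whenever it terminates. By the law of excluded middle, programs for $B|_A$ and $B|_{\neg A}$ can be combined with McCarthy's operator $\mathbf{Amb}$ [16] into a total concurrent program for $B$. Thus $\mathbf{Amb}(\mathrm{read}_i,\mathrm{calc}_i)$ always delivers the required bit, and two copies of the circuit seem to be enough.

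The obstacle is that $\mathbf{Amb}$ is not a circuit. The equations $\mathbf{Amb}(1,\bot)=1$ and $\mathbf{Amb}(\bot,0)=0$ would force two different values at $(1,0)$.

We overcome this with a second idea from [4]. The choice only has to be *globally* angelic, that is, it only has to make the whole computation converge. Once negations have been moved to the inputs, $\mathbf{Amb}$ can be replaced by $\vee$ if the final answer is $1$, and by $\wedge$ if it is $0$. This looks circular, but it is enough to know the final answer in certain simpler cases (Lemma 4). The resulting recursion turns a circuit of size $s$ into one without $k$-bit hazards, of size

$$O_k\big((s+n)\log n\big)\qquad\text{or}\qquad \Big(2+\frac{\log n}{k}\Big)^{O(k)}(s+n),$$

depending on how it is organized. The second bound is at most $2^{O_\varepsilon(k)}n^{\varepsilon}(s+n)$ for every $\varepsilon>0$.

The paper is organized as follows. Sects. 2 and 3 introduce the circuit model and rules for combining partial solutions. Sect. 4 implements the choice operator. Sect. 5 derives the upper bounds (Thms. 1 and 2), and Sect. 6 the lower bounds (Thms. 3 and 4). Sect. 7 applies the results to Gray code. The longer proofs are given in full in Appendix A.

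## 2 Three-valued semantics of circuits

Throughout, $n\ge 2$, $1\le k\le n$ and $m=\lceil\log_2 n\rceil$. A *position* is an element of $[n]=\{0,\dots,n-1\}$. We identify a position $i$ with its vector of binary digits $(i[t])_{t<m}\in\mathbb F_2^m$. The truth value of a statement $A$ is written $[\![A]\!]$.

### 2.1 Circuits and hazards

Circuits have one output and are built from binary gates $\wedge,\vee$, negation and the constants $0,1$. The *size* of a circuit is its number of gates. A *wire* is an input, a constant or the output of a gate.

We evaluate circuits over $\mathbb T=\{0,\bot,1\}$, ordered by $0<\bot<1$. Here $\wedge$ is minimum, $\vee$ is maximum, and negation exchanges $0$ and $1$ and fixes $\bot$. The value of a wire $g$ at $\alpha\in\mathbb T^n$ is written $g(\alpha)$. It is *defined* if it is not $\bot$.

Let $U(\alpha)=\{i\mid \alpha_i=\bot\}$. Let $\mathrm{res}(\alpha)$ be the set of *completions* of $\alpha$, that is, of those $z\in\{0,1\}^n$ which agree with $\alpha$ outside $U(\alpha)$. We put

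$$\mathbb T_k=\{\alpha\in\mathbb T^n\mid |U(\alpha)|\le k\}.$$

**Lemma 1.**

1. *(Partial correctness)* If $g(\alpha)$ is defined, then $g(z)=g(\alpha)$ for all $z\in\mathrm{res}(\alpha)$.
2. If no path leads from an input in $U(\alpha)$ to $g$, then $g(\alpha)$ is defined.
3. A circuit without negation is monotone with respect to $0<\bot<1$.

*Proof.* Induction on the circuit. ∎

A circuit that computes $f:\{0,1\}^n\to\{0,1\}$ has a *hazard* at $\alpha$ if $f$ is constant on $\mathrm{res}(\alpha)$ but the output at $\alpha$ is $\bot$. It is *$k$-hazard-free* if it has no hazard in $\mathbb T_k$. For example, $(x_0\wedge x_1)\vee(\neg x_0\wedge x_2)$ has a hazard at $(\bot,1,1)$.

### 2.2 Schemes

A *dual-rail circuit* is a negation-free circuit $F$ with $2n$ inputs $y_{i,c}$, where $i\in[n]$ and $c\in\{0,1\}$. It *represents* the function

$$f(z)=F(\hat z),\qquad\text{where }\hat z_{i,c}=[\![z_i=c]\!].$$

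Suppose $f$ has a circuit of size $s$ and depth $D$. By computing each wire together with its negation, using De Morgan's laws, we obtain a dual-rail circuit of size at most $2s$ and depth at most $D$ that represents $f$.

A *scheme* is a circuit built from the literals $x_i,\neg x_i$, the constants, the gates $\wedge,\vee$, and *boxes* with $2n$ inputs each. Boxes are counted separately from gates. The *instance* of a scheme for $F$ is obtained by putting a copy of $F$ into every box. A scheme is *$k$-correct* if, for every dual-rail circuit $F$, the instance for $F$ computes the function represented by $F$ and is $k$-hazard-free.

## 3 A calculus of cases

In Sects. 3–5 we fix a dual-rail circuit $F$ representing $f$, and we evaluate wires in the instance for $F$. None of the wiring will depend on $F$. Put

$$X=\{\alpha\in\mathbb T_k\mid f=1\text{ on }\mathrm{res}(\alpha)\},\qquad Y=\{\beta\in\mathbb T_k\mid f=0\text{ on }\mathrm{res}(\beta)\}.$$

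A *case* is a pair $(P,Q)$ of subsets of $\mathbb T_k$. A wire $g$ *realizes* $(P,Q)$ if

$$g(\alpha)=1\ \text{ for all }\alpha\in P\cap X,\qquad g(\beta)=0\ \text{ for all }\beta\in Q\cap Y .$$

Our goal is to realize $(\mathbb T_k,\mathbb T_k)$. A wire that does so computes $f$, since $\{0,1\}^n\subseteq X\cup Y$, and it has no hazard in $\mathbb T_k$.

**Lemma 2.** The following rules are valid.

- **(Sub)** If $g$ realizes $(P,Q)$, then it realizes $(P',Q')$ for all $P'\subseteq P$ and $Q'\subseteq Q$.
- **(Split)** If $P=\bigcup_u P_u$, $Q=\bigcup_v Q_v$ and each $g_{u,v}$ realizes $(P_u,Q_v)$, then $\bigvee_u\bigwedge_v g_{u,v}$ realizes $(P,Q)$.
- **(Maj)** Suppose $g_h$ realizes $(P_h,P_h)$ for each $h$ in a finite set $H$, and every element of $\mathbb T_k$ lies in $P_h$ for more than half of the indices $h$. Then a negation-free majority circuit applied to $(g_h)_{h\in H}$ realizes $(\mathbb T_k,\mathbb T_k)$.

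Empty disjunctions are $0$ and empty conjunctions are $1$.

*Proof.* (Sub) is immediate. For (Split), the $u$-th conjunction is $1$ at every $\alpha\in P_u\cap X$. At $\beta\in Q_v\cap Y$, every conjunction has a member with value $0$. For (Maj), more than half of the $g_h$ are $1$ at each $\alpha\in X$, and more than half are $0$ at each $\beta\in Y$. The claim follows by Lemma 1(3). ∎

To *split $P$ by* a function means to use its nonempty fibres as the sets $P_u$, and likewise for $Q$. A split with at most $N$ parts on each side costs at most $N^2$ gates and depth $O(\log N)$. For majority on $N$ inputs we use Batcher's sorting network [2], which has no negations, size $O(N\log^2N)$ and depth $O(\log^2 N)$.

## 4 Globally angelic choice in circuits

### 4.1 Two partial computations of a bit

Let $B$ be a set of positions, let $i\in B$, and let $p,c\in\{0,1\}$. We define two wires.

- $\mathrm{read}_{i,c}$ is the literal expressing $x_i=c$.
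- $\mathrm{calc}^{p}_{i,c}$ expresses $p\oplus\bigoplus_{i'\in B\setminus\{i\}}x_{i'}=c$. It is connected only to inputs in $B\setminus\{i\}$.

All these wires together can be built with $O(|B|)$ gates and depth $O(\log n)$. Arrange $B$ at the leaves of a balanced binary tree, and compute the parity inside each subtree. The parity outside a subtree is the sum of the parity outside its parent and the parity inside its sibling. We carry each parity together with its complement, so that negations occur only in literals.

**Lemma 3.** Let $\gamma\in\mathbb T^n$ have at most one $\bot$ in $B$, and let $z\in\mathrm{res}(\gamma)$ have parity $p$ on $B$.

1. If $\mathrm{read}_{i,c}$ or $\mathrm{calc}^p_{i,c}$ is defined at $\gamma$, then its value is $[\![z_i=c]\!]$.
2. At least one of the two wires is defined at $\gamma$. More precisely, $\mathrm{read}_{i,c}$ is defined if $\gamma_i\ne\bot$, and $\mathrm{calc}^p_{i,c}$ is defined if $\gamma_i=\bot$.
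3. If $\gamma$ has no $\bot$ in $B$, then both are defined.

*Proof.* Both wires have the value $[\![z_i=c]\!]$ at $z$, so (1) follows from Lemma 1(1). The other claims follow from Lemma 1(2). ∎

In the terminology of [4], the two wires satisfy the same specification, restricted to $\gamma_i\neq\bot$ and to $\gamma_i=\bot$ respectively.

### 4.2 Eliminating Amb

A *layout* $\Lambda=(B,I,J)$ consists of a partition $B=(B_j)_j$ of $[n]$ into possibly empty *blocks*, and two sets $I,J$ of at most $k$ block indices each. Let $P_\Lambda$ be the set of inputs that have exactly one $\bot$ in each $B_j$ with $j\in I$, and no other $\bot$. Define $Q_\Lambda$ in the same way from $J$. A case $(P,Q)$ *fits* $\Lambda$ if $P\subseteq P_\Lambda$ and $Q\subseteq Q_\Lambda$.

The indices in $I\cap J$ are called *shared*. If $\gamma$ has exactly one $\bot$ in $B_j$, we write $\mathrm{pos}_j(\gamma)$ for its position. For shared $j$, $t<m$ and $c\in\{0,1\}$ we define the *subcase*

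$$(P,Q)[j,t,c]=\big(\{\alpha\in P\mid \mathrm{pos}_j(\alpha)[t]=c\},\ \{\beta\in Q\mid \mathrm{pos}_j(\beta)[t]\ne c\}\big).$$

A subcase is simpler than $(P,Q)$ because its two sides have their undefined bits in disjoint parts of $B_j$.

**Lemma 4 (Choice Lemma).** Let $(P,Q)$ fit $\Lambda=(B,I,J)$. Suppose that, for all shared $j$ and all $t,c$, a wire $V_{j,t,c}$ realizes $(P,Q)[j,t,c]$. Then $(P,Q)$ can be realized by adding at most $2^{|I\triangle J|}\le4^k$ boxes and $O(4^kn)$ gates. Every path contains at most one of the new boxes and $O(k+\log n)$ of the new gates.

*Proof.* Split $P$ by the vector $u$ of parities on the blocks with index in $J\setminus I$. Split $Q$ by the vector $v$ of parities on the blocks with index in $I\setminus J$. These parities exist because the inputs concerned have no $\bot$ in these blocks. By (Split), it suffices to realize each $(P_u,Q_v)$ with one box.

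Fix $u$ and $v$. For $j\in I\triangle J$ let $p_j$ be the parity given by $u$ or $v$, and for shared $j$ let $p_j=0$. Every $\gamma\in P_u\cup Q_v$ has exactly one completion $\gamma^\circ$ whose parity on $B_j$ is $p_j$ for all $j\in I\cup J$.

For shared $j$ and $i\in B_j$ put

$$W_i=\bigwedge_{t<m}V_{j,t,i[t]},\qquad W'_i=\bigvee_{t<m}V_{j,t,1-i[t]} .$$

For $i\in B_j$, the input $y_{i,c}$ of the box is connected to the wire

$$
\mathrm{amb}_{i,c}=
\begin{cases}
\mathrm{read}_{i,c} & (j\notin I\cup J)\\
\mathrm{read}_{i,c}\vee\mathrm{calc}^{p_j}_{i,c} & (j\in I\setminus J)\\
\mathrm{read}_{i,c}\wedge\mathrm{calc}^{p_j}_{i,c} & (j\in J\setminus I)\\
(\mathrm{calc}^{p_j}_{i,c}\wedge W_i)\vee(\mathrm{read}_{i,c}\wedge W'_i) & (j\in I\cap J).
\end{cases}
$$

We claim:

- (a) If $\alpha\in P_u\cap X$ and $\alpha^\circ_i=c$, then $\mathrm{amb}_{i,c}(\alpha)=1$.
- (b) If $\beta\in Q_v\cap Y$ and $\beta^\circ_i\ne c$, then $\mathrm{amb}_{i,c}(\beta)=0$.

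For $j\notin I\cup J$ both claims are clear. For $j\in I\setminus J$, Lemma 3 shows that one of the two wires is $1$ in (a), and that both are $0$ in (b). For $j\in J\setminus I$, both are $1$ in (a), and one is $0$ in (b). For shared $j$ there are four possibilities.

- $\mathrm{pos}_j(\alpha)=i$. Then $\mathrm{calc}$ is $1$. Every $V_{j,t,i[t]}$ is $1$, so $W_i$ is $1$.
- $\mathrm{pos}_j(\alpha)\neq i$. Then $\mathrm{read}$ is $1$. The two positions differ in some digit $t$, so $V_{j,t,1-i[t]}$ is $1$, and so is $W'_i$.
- $\mathrm{pos}_j(\beta)=i$. Then $\mathrm{calc}$ is $0$. Every $V_{j,t,1-i[t]}$ is $0$, so $W'_i$ is $0$.
- $\mathrm{pos}_j(\beta)\ne i$. Then $\mathrm{read}$ is $0$. The two positions differ in some digit $t$, so $V_{j,t,i[t]}$ is $0$, and so is $W_i$.

This proves (a) and (b). By (a), the vector of inputs of the box at $\alpha$ is componentwise at least $\widehat{\alpha^\circ}$. By Lemma 1(3), the output is at least $f(\alpha^\circ)=1$. In the same way, (b) shows that the output at $\beta$ is at most $f(\beta^\circ)=0$. Hence the box realizes $(P_u,Q_v)$.

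The wires $W_i,W_i'$ of one shared block need $O(2^m)=O(n)$ gates and depth $m$, if subexpressions are shared along common prefixes of the positions $i$. All other wires need $O(n)$ gates for each pair $(u,v)$. The bounds follow. ∎

*Example 1 (One undefined bit).* Let $k=1$, and split both sides of $(\mathbb T_1,\mathbb T_1)$ by the number of undefined bits. The four resulting cases fit layouts with the single block $[n]$. Three of them have no shared block and need $1$, $2$ and $2$ boxes. The fourth needs one box and $2m$ subcases. Each subcase fits a layout with the two blocks $\{i\mid i[t]=c\}$ and $\{i\mid i[t]\ne c\}$. Neither block is shared, so four boxes suffice for it. Altogether we obtain a $1$-correct scheme with at most $8\lceil\log_2n\rceil+6$ boxes and $O(n\log n)$ gates.

## 5 Hazard removal

Iterating the Choice Lemma directly would record one digit $t<m$ for every shared block, and so produce about $(\log n)^k$ cases. We give two ways to reduce this number.

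### 5.1 A fixed number of undefined bits

For fixed $k$ we use only layouts obtained from one small family of hash functions. When a subcase separates two positions, we change to a hash function that separates them and also keeps all earlier separations. This function can be selected from a small fraction of the digits of the undefined positions, so the necessary split is cheap.

**Theorem 1.** For every fixed $k$ there are $k$-correct schemes with $O(\log n)$ boxes and $O(n\log n)$ gates. Every path contains at most $k+1$ boxes and $O(\log n)$ gates.

### 5.2 A growing number of undefined bits

The constants in Thm. 1 grow faster than exponentially in $k$. In this subsection all implied constants are absolute. Put

$$\mu=2+m/k .$$

The first step reduces the problem to few layouts.

**Lemma 5.** There is a family of $2^{O(k)}m^2$ layouts with the following property. Given wires that realize $(P_\Lambda,Q_\Lambda)$ for all $\Lambda$ in the family, one can realize $(\mathbb T_k,\mathbb T_k)$ by adding no boxes and $2^{O(k)}m^3$ gates, in depth $O(k+\log n)$.

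The second step solves a single layout. Here we compress the record of separated blocks by merging its entries as in a binary counter. A merge may forget some separations, but at least half of them survive all merges.

**Lemma 6.** For every layout $\Lambda$, the case $(P_\Lambda,Q_\Lambda)$ can be realized with $\mu^{O(k)}$ boxes and $\mu^{O(k)}n$ gates. Every path contains at most $2k+1$ boxes and $O(k^2+k\log n)$ gates.

Since $\mu\ge2$ and $m\le k\mu$, we have $2^{O(k)}m^3\le\mu^{O(k)}$. Hence Lemmas 5 and 6 give:

**Theorem 2.** For all $n$ and $k$ there is a $k$-correct scheme with $\mu^{O(k)}$ boxes and $\mu^{O(k)}n$ gates. Every path contains at most $2k+1$ boxes and $O(k^2+k\log n)$ gates.

**Corollary 1 (Hazard Removal).** Let $f:\{0,1\}^n\to\{0,1\}$ have a circuit of size $s$ and depth $D$. Then $f$ has $k$-hazard-free circuits with each of the following bounds.

1. For fixed $k$: size $O((s+n)\log n)$ and depth $(k+1)D+O(\log n)$.
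2. For all $k$: size $\big(2+\frac{\log n}{k}\big)^{O(k)}(s+n)$ and depth $(2k+1)D+O(k^2+k\log n)$.
3. For all $k$ and every $\varepsilon>0$: size $c_\varepsilon^{\,k}\,n^{\varepsilon}(s+n)$, where $c_\varepsilon$ depends only on $\varepsilon$.

In particular, the size is polynomial in $s+n$ if $k=O(\log n)$, and it is $n^{o(1)}(s+n)$ if $k=o(\log n)$.

*Proof.* For (1) and (2), instantiate the schemes of Thms. 1 and 2 with the dual-rail circuit of Sect. 2.2. For (3), note that for every $\delta>0$ there is a constant $A_\delta$ with $2+x\le A_\delta 2^{\delta x}$ for all $x\ge0$. Therefore $\mu^{ak}\le A_\delta^{ak}(2n)^{a\delta}$ for every $a>0$. Take $\delta=\varepsilon/a$. ∎

## 6 Lower bounds

A scheme can avoid neither the exponential dependence on $k$ nor the logarithmic dependence on $n$.

**Theorem 3.** Every $k$-correct scheme has at least $2^k$ boxes, and it has more than $\log_9(n/2)$ boxes.

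Together with Thm. 1, this shows that the least number of boxes is $\Theta(\log n)$ for every fixed $k$.

For arbitrary circuits, the lower bound of [11] shows that the dependence on $k$ is at least $2^{k^{\Omega(1)}}$. The familiar connection between hazards and satisfiability (see [11]) gives a matching conditional bound. We use the non-uniform form of the Exponential Time Hypothesis [13]: satisfiability of 3-CNFs in $\nu$ variables, given by one bit for each possible clause, has no circuits of size $2^{o(\nu)}$.

**Theorem 4.** Assume this hypothesis.

1. The size bound in Corollary 1(3) cannot be replaced by $2^{o(k)}(s+n)^{O(1)}$.
2. If $k(n)/\log n\to\infty$, then no size bound $(s+n)^{O(1)}$ holds for $k=k(n)$.

*Proof.* Let $f_\nu(\varphi,z)$ be the value of the 3-CNF $\varphi$ under the assignment $z\in\{0,1\}^\nu$. This function has circuits of size $O(\nu^3)$. By Lemma 1(1), a $\nu$-hazard-free circuit for it has the value $0$ at $(\varphi,\bot^\nu)$ if and only if $\varphi$ is unsatisfiable. A Boolean circuit can simulate three-valued evaluation with constant overhead, using two bits per wire. This proves (1).

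For (2), add unused inputs to $f_\nu$ until their total number $n$ satisfies $k(n)\ge\nu$. Then $n=2^{o(\nu)}$, and the same argument applies. ∎

## 7 Application

In the reflected Gray code of length $w$, the words for $a$ and $a+1$ differ in one bit. A measurement that falls between these two numbers can therefore be recorded with a single $\bot$. This is the finite counterpart of the representation of real numbers in [21, 4], and it is the standard input format for metastability-containing circuits [9].

Call a word a *reading* if it is a code word, or if it arises in this way from two consecutive code words. Its *candidates* are the one or two numbers coded by its completions.

**Corollary 2.** Fix $k$, and let $w\geq 2$. Let $R$ be a $k$-ary relation on $w$-bit numbers that has a circuit of size $s$ in binary notation. There is a circuit of size $O((s+w)\log w)$ which takes $k$ readings and returns the truth value of $R$ whenever this value is the same for all choices of candidates. If $k=O(\log w)$ instead, the same holds with size polynomial in $s+w$.

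*Proof.* Gray code is converted to binary by prefix parities, with $O(w)$ gates per number. Compose this conversion with the circuit for $R$. A tuple of $k$ readings has at most $k$ undefined bits, so Corollary 1 applies with $n=kw$. ∎

For example, fast integer multiplication yields such a circuit of size $w(\log w)^{O(1)}$ for the relation $a\cdot b\ge c$. The multiplier itself may have arbitrary hazards.

## 8 Conclusion

The cost of removing $k$-bit hazards does not have to contain a power of $n$ that grows with $k$. It is logarithmic for fixed $k$ and remains polynomial up to $k=O(\log n)$. The saving comes from naming completions by parities instead of positions. Each bit of a completion then has two partial computations, and the Choice Lemma combines them without deciding which one is defined.

### 8.1 Related work

The closest result is the upper bound of [11]. It also evaluates copies of the given circuit on completions of the input, and it also uses majority, but its copies are indexed by sets of positions. It has one advantage over our construction: it adds only $O(k\log n)$ to the depth, whereas we multiply the depth by $O(k)$. Small hazard-free circuits are known for special tasks, such as sorting Gray code [6] and computing finite transductions [7]. Jukna [14] studies the structure and worst-case size of circuits without any hazards.

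The combination of two partially correct computations by excluded middle, and the global reading of the choice between them, are taken from Berger and Tsuiki [4]. Our proofs do not depend on their formal system.

Our cases are the rectangles of a Karchmer–Wigderson game [15], in the three-valued version of Ikenmeyer, Komarath and Saurabh [12]. The rule (Split) is the usual translation of a protocol into a circuit, and reusing cases corresponds to dag-like protocols [19, 20]. Replacing the literals of a dual-rail circuit by other wires goes back to Berkowitz's work on slice functions [5]. Identifying one of a few candidates by a hash value is familiar from interactive communication [18]. The hash functions in Lemma 5 are a variant of the powering construction in [1], and the counter in Lemma 6 is a lossy form of the method of Bentley and Saxe [3].

### 8.2 Further directions for research

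We do not know whether an overhead of $2^{O(k)}\log n$ is possible, which would subsume both upper bounds. We also do not know whether our size bounds can be reached with only an additive increase in depth. The wiring in the Choice Lemma uses the output value, so at present a circuit with several outputs has to be treated one output at a time. Finally, Thm. 3 concerns schemes only. It does not exclude constant overhead for fixed $k$ by a method that looks inside the circuit.

## References

1. Alon, N., Goldreich, O., Håstad, J., Peralta, R.: Simple constructions of almost $k$-wise independent random variables. Random Structures and Algorithms 3 (1992)
2. Batcher, K.E.: Sorting networks and their applications. AFIPS Spring Joint Computer Conference (1968)
3. Bentley, J.L., Saxe, J.B.: Decomposable searching problems I: Static-to-dynamic transformation. J. Algorithms 1 (1980)
4. Berger, U., Tsuiki, H.: Extracting total Amb programs from proofs. ESOP (2022). arXiv:2104.14669
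5. Berkowitz, S.J.: On some relationships between monotone and non-monotone circuit complexity. Technical report, University of Toronto (1982)
6. Bund, J., Lenzen, C., Medina, M.: Optimal metastability-containing sorting via parallel prefix computation. IEEE Trans. Computers 69 (2020)
7. Bund, J., Lenzen, C., Medina, M.: Small hazard-free transducers. ITCS (2022)
8. Eichelberger, E.B.: Hazard detection in combinational and sequential switching circuits. IBM J. Research and Development 9 (1965)
9. Friedrichs, S., Függer, M., Lenzen, C.: Metastability-containing circuits. IEEE Trans. Computers 67 (2018)
10. Huffman, D.A.: The design and use of hazard-free switching networks. J. ACM 4 (1957)
11. Ikenmeyer, C., Komarath, B., Lenzen, C., Lysikov, V., Mokhov, A., Sreenivasaiah, K.: On the complexity of hazard-free circuits. J. ACM 66 (2019)
12. Ikenmeyer, C., Komarath, B., Saurabh, N.: Karchmer–Wigderson games for hazard-free computation. ITCS (2023)
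13. Impagliazzo, R., Paturi, R.: On the complexity of $k$-SAT. J. Computer and System Sciences 62 (2001)
14. Jukna, S.: Notes on hazard-free circuits. SIAM J. Discrete Mathematics 35 (2021)
15. Karchmer, M., Wigderson, A.: Monotone circuits for connectivity require super-logarithmic depth. SIAM J. Discrete Mathematics 3 (1990)
16. McCarthy, J.: A basis for a mathematical theory of computation. In: Computer Programming and Formal Systems. North-Holland (1963)
17. Naor, M., Schulman, L.J., Srinivasan, A.: Splitters and near-optimal derandomization. FOCS (1995)
18. Orlitsky, A.: Worst-case interactive communication I: Two messages are almost optimal. IEEE Trans. Information Theory 36 (1990)
19. Razborov, A.A.: Unprovability of lower bounds on circuit size in certain fragments of bounded arithmetic. Izvestiya: Mathematics 59 (1995)
20. Sokolov, D.: Dag-like communication and its applications. CSR (2017)
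21. Tsuiki, H.: Real number computation through Gray code embedding. Theoretical Computer Science 284 (2002)

## Appendix

## A Proofs

**Theorem 1.** For every fixed $k$ there are $k$-correct schemes with $O(\log n)$ boxes and $O(n\log n)$ gates. Every path contains at most $k+1$ boxes and $O(\log n)$ gates.

*Proof.* Implied constants in this proof may depend on $k$. Put $K=4k^2$ and $q=2^{\lceil m/(2K)\rceil}$. By grouping binary digits, regard each position as a word with $2K$ *places*, each holding a *letter* from $[q]$. Since $q+1\le 4\cdot2^{m/(2K)}$, we have

$$(q+1)^K=O(\sqrt n).\tag{1}$$

We use two facts.

First, there is a family $H$ of $2^{O(K)}\log q=O(\log n)$ maps $[q]\to[K]$ such that every set of at most $K$ letters is mapped injectively by some member of $H$ [17].

Second, any $p\ge1$ distinct words of equal length can be told apart by at most $p-1$ places. Indeed, adding a place that separates two words not yet told apart increases the number of classes.

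For $h\in H$, let $\bar h:[n]\to[K]^{2K}$ apply $h$ to each letter. For sets $I,J\subseteq[K]^{2K}$ of size at most $k$, let $\Lambda(h,I,J)$ be the layout with index sets $I,J$ whose blocks are the fibres of $\bar h$. There are $O(\log n)$ such layouts. We construct one wire realizing $(P_\Lambda,Q_\Lambda)$ for each of them, by induction on $|I\cap J|$.

*The induction step.* Let $\Lambda=\Lambda(h,I,J)$. By the Choice Lemma, it suffices to realize each subcase $(P,Q)=(P_\Lambda,Q_\Lambda)[j,t,c]$. If $I\cap J=\emptyset$, there are none.

Choose a set $\Theta$ of at most $2k$ places that tells the words of $I\cup J$ apart and includes the place containing the binary digit $t$. Split $P$ by the set of letters that the elements of $U(\alpha)$ have at places in $\Theta$. This set has at most $2k^2=K/2$ elements. Split $Q$ in the same way. By (1), there are $O(\sqrt n)$ pairs of parts.

Fix such a pair $(P',Q')$, and choose $h'\in H$ injective on the union of its two sets of letters. Let $\alpha\in P'$ and $\beta\in Q'$. If two elements $i,i'$ of $U(\alpha)\cup U(\beta)$ differ at a place in $\Theta$, then $\bar h'(i)\ne\bar h'(i')$. This applies whenever $\bar h(i)\neq\bar h(i')$, by the choice of $\Theta$. It also applies to $\mathrm{pos}_j(\alpha)$ and $\mathrm{pos}_j(\beta)$, which differ in the digit $t$. Consequently:

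- $\bar h'$ is injective on $U(\alpha)$ and on $U(\beta)$;
- the pairs in $U(\alpha)\times U(\beta)$ identified by $\bar h'$ form a proper subset of the $|I\cap J|$ pairs identified by $\bar h$.

Now split $P'$ by $I'=\bar h'(U(\alpha))$ and $Q'$ by $J'=\bar h'(U(\beta))$. This gives $O(1)$ pairs of nonempty parts. By the first item, each pair fits the layout $\Lambda(h',I',J')$. By the second, $|I'\cap J'|<|I\cap J|$. Hence each pair is realized by a wire already constructed, by (Sub). Two applications of (Split) realize the subcase with $O(\sqrt n)$ gates and depth $O(\log n)$.

*The output.* For each $\alpha\in\mathbb T_k$ choose at most $k-1$ places that tell the elements of $U(\alpha)$ apart. Split both sides of $(\mathbb T_k,\mathbb T_k)$ by the set of at most $k^2$ letters that the undefined positions have at the chosen places. For each pair of parts choose $h\in H$ injective on the union of the two sets. Then $\bar h$ is injective on $U(\gamma)$ for every $\gamma$ in either part. After a further split by $\bar h(U(\gamma))$, every pair of parts fits some $\Lambda(h,I,J)$. This realizes $(\mathbb T_k,\mathbb T_k)$ with $O(\sqrt n)$ further gates and depth $O(\log n)$.

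*The cost.* Each layout has at most $2km$ subcases. It therefore contributes $O(1)$ boxes and $O(n+m\sqrt n)=O(n)$ gates. There are $O(\log n)$ layouts. The induction has at most $k+1$ levels, each of which adds at most one box and $O(\log n)$ gates to a path. ∎

**Lemma 5.** There is a family of $2^{O(k)}m^2$ layouts with the following property. Given wires that realize $(P_\Lambda,Q_\Lambda)$ for all $\Lambda$ in the family, one can realize $(\mathbb T_k,\mathbb T_k)$ by adding no boxes and $2^{O(k)}m^3$ gates, in depth $O(k+\log n)$.

*Proof.* Let $r=\lceil\log_2(5k^2)\rceil$. Let $\mathbb F$ be the field with $2^{r+\lceil\log_2m\rceil}$ elements, with a fixed basis over $\mathbb F_2$. Each pair $(\xi,\eta)\in\mathbb F^2$ defines a map $h:[n]\to\{0,1\}^r$, which sends $i$ to the first $r$ coordinates of

$$\eta\cdot\sum_{t<m}i[t]\,\xi^t .$$

This is an indexed family $H$ of $O(k^4m^2)$ maps.

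Choose $h\in H$ uniformly, and let $i\ne i'$ and $e\le r$. The polynomials of $i$ and $i'$ are distinct and have degree less than $m$. So they agree at $\xi$ with probability at most $m/|\mathbb F|\le2^{-r}$. If they do not agree, then $\eta$ times their difference is uniform in $\mathbb F$. Hence $h(i)$ and $h(i')$ have the same prefix of length $e$ with probability at most $2\cdot2^{-e}$.

For $\alpha\in\mathbb T_k$, let $N_h(\alpha)$ be the set of words that are a prefix of $h(i)$ for at least two elements $i\in U(\alpha)$. This set is closed under prefixes. The expected number of its words of length $e$ is at most $\min(2^e,k^22^{-e})$. Summing over $e$, its expected size is at most $4k$.

Let $P_h$ be the set of those $\alpha\in\mathbb T_k$ for which $N_h(\alpha)$ has at most $20k$ words and no word of length $r$. By Markov's inequality, each of these two conditions fails with probability at most $1/5$. Thus every $\alpha$ lies in $P_h$ for at least $3/5$ of the indices. By (Maj), it suffices to realize each $(P_h,P_h)$.

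Split both sides by $N_h$. A nonempty prefix-closed set of binary words is determined by two bits per word, listed in breadth-first order, that say which children of the word are present. So there are $2^{O(k)}$ parts.

Fix a pair of parts, and let $N$ be the union of its two prefix-closed sets. Assign to each position $i$ the shortest prefix of $h(i)$ that is not in $N$. This prefix exists because $N$ has no word of length $r$. The assignment partitions $[n]$ into at most $|N|+1\le40k+1$ blocks.

An input $\gamma$ in either part has at most one $\bot$ in each block. Otherwise the word naming that block would belong to $N_h(\gamma)\subseteq N$. Split both parts once more, by the set of blocks that contain a $\bot$. There are $2^{O(k)}$ resulting pairs, and each fits a layout. These layouts form the required family.

The splits cost $2^{O(k)}$ gates and depth $O(k)$ for each $h$. The majority circuit has size $O(|H|\log^2|H|)\le2^{O(k)}m^3$ and depth $O(\log^2|H|)=O(k+m)$. ∎

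**Lemma 6.** For every layout $\Lambda$, the case $(P_\Lambda,Q_\Lambda)$ can be realized with $\mu^{O(k)}$ boxes and $\mu^{O(k)}n$ gates. Every path contains at most $2k+1$ boxes and $O(k^2+k\log n)$ gates.

*Proof.* Let $\Lambda=(B,I,J)$. Put $d=\lfloor\log_2k\rfloor+2$, so that $2k<2^d\le4k$. For $0\le\ell<d$ define

$$r_\ell=d-\ell+1,\qquad \rho_\ell=\prod_{e=1}^{\ell}(1-2^{-r_e}).$$

The numbers $r_\ell$ are distinct and at least $2$. Hence

$$\rho_\ell\ge\tfrac12,\qquad \sum_{\ell<d}r_\ell2^\ell\le 2^d\sum_{a\ge1}(a+1)2^{-a}\le12k.\tag{2}$$

*Certificates and states.* A *certificate of level $\ell<d$* is a tuple $(S,L,u,v)$ where

- $S\subseteq I\cap J$ satisfies $\rho_\ell2^\ell\le|S|\le2^\ell$;
- $L:\mathbb F_2^m\to\mathbb F_2^{r_\ell}$ is a linear map whose matrix has at most $2^\ell$ nonzero columns;
- $u,v:S\to\mathbb F_2^{r_\ell}$ satisfy $u_j\ne v_j$ for all $j\in S$.

A *state* is a set $\Gamma$ of certificates with pairwise disjoint sets $S$, whose levels become distinct after deleting at most one certificate. It is *reduced* if its levels are already distinct. The case of a state $\Gamma$ is $(P_\Gamma,Q_\Gamma)$, where

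$$
\begin{aligned}
P_\Gamma&=\{\alpha\in P_\Lambda\mid L(\mathrm{pos}_j(\alpha))=u_j\text{ for all }(S,L,u,v)\in\Gamma,\ j\in S\},\\
Q_\Gamma&=\{\beta\in Q_\Lambda\mid L(\mathrm{pos}_j(\beta))=v_j\text{ for all }(S,L,u,v)\in\Gamma,\ j\in S\}.
\end{aligned}
$$

The case of the empty state is $(P_\Lambda,Q_\Lambda)$.

The *weight* $\mathrm{wt}(\Gamma)$ is the sum of $2^\ell$ over all certificates in $\Gamma$. By (2) and disjointness, $\mathrm{wt}(\Gamma)\le2|I\cap J|\le2k$. The *rank* of $\Gamma$ is $2\,\mathrm{wt}(\Gamma)-|\Gamma|$, which lies between $0$ and $4k$. We construct one wire realizing the case of each state, by downward induction on the rank.

*Case 1: $\Gamma$ is reduced.* For every $(S,L,u,v)\in\Gamma$ and $j\in S$, cut $B_j$ into $\{i\in B_j\mid L(i)=u_j\}$ and the rest. Let the first part replace $B_j$ in $I$, and let the second replace it in $J$. Since $u_j\ne v_j$, the case of $\Gamma$ fits the resulting layout. The shared indices of this layout are those $j\in I\cap J$ that occur in no certificate of $\Gamma$.

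For such a $j$, and for $t<m$ and $c\in\{0,1\}$, consider the certificate of level $0$ given by

$$S=\{j\},\quad L(i)=(i[t],0,\dots,0),\quad u_j=(c,0,\dots,0),\quad v_j=(1-c,0,\dots,0).$$

Adding it to $\Gamma$ gives a state whose weight and rank are both larger by one. The case of this state is the subcase $(P_\Gamma,Q_\Gamma)[j,t,c]$. So all subcases are realized by the induction hypothesis. The Choice Lemma now realizes the case of $\Gamma$ with at most $4^k$ boxes and $O(4^kn)$ gates.

*Case 2: $\Gamma$ contains two certificates $(S,L,u,v)$ and $(S',L',u',v')$ of the same level $\ell$.* Then $2^{\ell+1}\le\mathrm{wt}(\Gamma)<2^d$, so $\ell+1<d$. Let $L^*=(L,L'):\mathbb F_2^m\to\mathbb F_2^{2r_\ell}$. Split $P_\Gamma$ and $Q_\Gamma$ by the tuple

$$\big(L^*(\mathrm{pos}_j(\gamma))\big)_{j\in S\cup S'} .$$

Each side has at most $2^{4r_\ell2^\ell}=2^{O(k)}$ parts, by (2).

Fix a pair of parts, with tuples $u^*$ and $v^*$. We have $u^*_j\neq v^*_j$ for every $j\in S\cup S'$: the first halves differ if $j\in S$, and the second halves differ if $j\in S'$.

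A uniformly random linear map $M:\mathbb F_2^{2r_\ell}\to\mathbb F_2^{r_{\ell+1}}$ separates two given distinct vectors with probability $1-2^{-r_{\ell+1}}$. Hence, for some $M$, the set $S''=\{j\in S\cup S'\mid Mu^*_j\ne Mv^*_j\}$ satisfies

$$2^{\ell+1}\ \ge\ |S''|\ \ge\ (1-2^{-r_{\ell+1}})(|S|+|S'|)\ \ge\ \rho_{\ell+1}2^{\ell+1}.$$

The matrix $ML^*$ has at most $2^{\ell+1}$ nonzero columns. Therefore

$$\big(S'',\ ML^*,\ (Mu^*_j)_{j\in S''},\ (Mv^*_j)_{j\in S''}\big)$$

is a certificate of level $\ell+1$.

Replace the two certificates in $\Gamma$ by this one. The other certificates have distinct levels, so the result is a state. It has the same weight as $\Gamma$, and its rank is larger by one. Its case contains the fixed pair of parts. By the induction hypothesis, (Sub) and (Split), the case of $\Gamma$ is realized with $2^{O(k)}$ further gates, depth $O(k)$ and no further boxes.

*The number of states.* Fix a level $\ell$, and write $w=2^\ell$ and $r=r_\ell$. Then $k/w\le2^{r-2}$. For $N\in\{k,m\}$ we have $1+N/k\le\mu$. So the number of subsets of size at most $w$ of an $N$-element set is at most

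$$\binom{N+w}{w}\le\big(3(1+N/w)\big)^w\le(2^r\mu)^w .$$

This bounds the number of choices for $S$, and also for the set of nonzero columns of $L$. There are at most $2^{rw}$ choices for the entries of these columns, and at most $2^{2rw}$ for $u$ and $v$. Thus the number of certificates of level $\ell$ is at most

$$N_\ell=(2^{5r_\ell}\mu^2)^{2^\ell}.$$

By (2) and $\sum_{\ell<d}2^\ell\le4k$, the number of reduced states is at most

$$\prod_{\ell<d}(1+N_\ell)\le2^{d}\,2^{60k}\mu^{8k}=\mu^{O(k)} .$$

Every state is a union of two reduced states, so there are $\mu^{O(k)}$ states in all. This gives the bounds on boxes and gates.

*The depth.* Follow a path backwards from the wire of the empty state. The rank increases from each state to the next, so the path meets at most $4k+1$ states. Each contributes $O(k+\log n)$ gates. Only a reduced state contributes a box, and the weight increases after each reduced state. Since weights lie between $0$ and $2k$, the path contains at most $2k+1$ boxes. ∎

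**Theorem 3.** Every $k$-correct scheme has at least $2^k$ boxes, and it has more than $\log_9(n/2)$ boxes.

*Proof.* For $Z\subseteq\{0,1\}^n$ consider the dual-rail circuits

$$F_Z=\bigvee_{z\in Z}\bigwedge_{i}y_{i,z_i},\qquad F^Z=\bigwedge_{z\in Z}\bigvee_i y_{i,1-z_i}.$$

They represent the indicator functions of $Z$ and of its complement, respectively. Fix a $k$-correct scheme with $b$ boxes.

*The first bound.* Take $\alpha$ with exactly $k$ undefined bits, and let $Z=\mathrm{res}(\alpha)$. The instance for $F_Z$ has output $1$ at $\alpha$. For each box with value $1$, choose $z\in Z$ such that all inputs $y_{i,z_i}$ of that box are $1$. Let $Z'$ be the set of chosen points.

By induction along the scheme, every wire that is $1$ at $\alpha$ in the instance for $F_Z$ is also $1$ at $\alpha$ in the instance for $F_{Z'}$. In particular, this holds for the output. By Lemma 1(1), the indicator function of $Z'$ is then $1$ on all of $Z$. Hence $b\ge|Z'|=2^k$.

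*The second bound.* Regard an input with exactly one $\bot$ as an edge of the $n$-cube, whose end points are its two completions. For a wire $g$ and an edge $\alpha$, let $g_*(\alpha)$ be the value of $g$ at $\alpha$ in the instance for $F_{\mathrm{res}(\alpha)}$. Let $g^*(\alpha)$ be its value at $\alpha$ in the instance for $F^{\mathrm{res}(\alpha)}$. The output wire satisfies $g_*(\alpha)=1$ and $g^*(\alpha)=0$ for every edge $\alpha$.

Colour each edge $\alpha$ by recording two entries for every box $g$.

- If $g_*(\alpha)=1$, choose an end point $z=z_*(g,\alpha)$ such that all inputs $y_{i,z_i}$ of $g$ are $1$ in the first evaluation, and record the parity of $z$. Otherwise record a blank.
- If $g^*(\alpha)=0$, choose an end point $z=z^*(g,\alpha)$ such that all inputs $y_{i,1-z_i}$ of $g$ are $0$ in the second evaluation, and record the parity of $z$. Otherwise record a blank.

There are at most $9^b$ colours and $n2^{n-1}$ edges. Suppose $9^b\le n/2$. Then some colour class has at least $2^n$ edges, so it contains a cycle $E$.

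*Claim.* There is no wire $g$ with $g_*(\alpha)=1$ and $g^*(\beta)=0$ for edges $\alpha,\beta\in E$ that have a common end point. Here $\alpha=\beta$ is allowed.

We prove the Claim by induction along the scheme. It is clear for constants. A literal cannot be $1$ at $\alpha$ and $0$ at $\beta$ if these edges have a common completion. If a pair violates the Claim at a gate $\wedge$ or $\vee$, then it violates it at one of the inputs of that gate.

Suppose the Claim holds for all inputs of a box $g$ but fails for $g$. All edges of $E$ have the same colour. So $z_*(g,\alpha)$ and $z^*(g,\alpha)$ exist for every $\alpha\in E$, and the points $z_*(g,\alpha)$ all have the same parity $p$.

Let $\alpha,\beta$ be any two consecutive edges of $E$, and put $z=z_*(g,\alpha)$ and $z'=z^*(g,\beta)$. If $z_i\ne z'_i$ for some $i$, then the input $y_{i,z_i}=y_{i,1-z'_i}$ of $g$ violates the Claim for $\alpha,\beta$. Therefore $z=z'$, and this point is the common end point of the two edges. It follows that every vertex of $E$ has parity $p$. This is impossible, since parities alternate along a cycle of the cube. The Claim is proved.

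The output wire violates the Claim with $\alpha=\beta$. Hence $9^b>n/2$. ∎
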